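\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rankoff}{\operatorname{rank}_{\mathrm{off}}}

\begin{document}

\title[Quadratic forms in nine primes]{A short proof of Zhao's theorem on quadratic forms in nine primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

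\begin{abstract}
Zhao found an asymptotic formula for the number of prime solutions of
$f(x_1,\ldots,x_n)=t$, where $f$ is any integral quadratic form of rank at
least $9$. We give a short proof, in which one minor arc estimate covers all
non-diagonal forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(\bx)=\bx^TA\bx$, where $A=(a_{i,j})$ is a symmetric $n\times n$ matrix
with integer entries. Given $t\in\Z$, we count the prime solutions of
$f(\bx)=t$ with von Mangoldt weights, by means of
\[
N_{f,t}(X)=\sum_{\substack{1\le x_1,\ldots,x_n\le X\\ f(\bx)=t}}
\Lambda(x_1)\cdots\Lambda(x_n).
\]
Work on this problem has been organized around the off-diagonal rank
$\rankoff(A)$, the largest rank of a submatrix of $A$ whose sets of row and
column indices are disjoint.

Diagonal forms in five variables go back to Hua \cite{Hua38}. Liu \cite{Liu}
used bilinear sums to treat forms of off-diagonal rank at least $5$, and Keil
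\cite{Keil} simplified that argument. Zhao \cite[Theorem 1.1]{Zhao} then
obtained the asymptotic formula for $N_{f,t}(X)$ whenever $\rank(A)\ge9$.
Later papers lower the number of variables for particular classes of forms.
Green \cite{Green} treated generic forms in eight variables through the Weil
representation, and Pei \cite{Pei} treated generic forms in seven variables
with the help of the Gowers $U^3$ norm. Following Zhao's method, Dobrowolski
\cite{Dob} dealt with off-diagonal ranks $1$ and $2$ when the rank is at least
$6$ and $8$ respectively, and Kowalska \cite{Kow} dealt with nonsingular forms
of off-diagonal rank $3$ in eight variables.

We give a short proof of Zhao's theorem. With no extra work, it yields the
following slightly more general statement.

\begin{theorem}\label{thm}
Suppose that $\rank(A)\ge 9$ or, more generally, that
\begin{equation}\label{hyp}
\rank(A)\ge\min\{9,\ \rankoff(A)+5\}.
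\end{equation}
Then for every $K>0$ and every $t\in\Z$,
\begin{equation}\label{asymp}
N_{f,t}(X)=\mathfrak S(f,t)\,\mathfrak I_{f,t}(X)+O(X^{n-2}\log^{-K}X),
\end{equation}
with the singular series \eqref{series} and the singular integral
\eqref{integral}. The implied constant depends only on $f$ and $K$.
\end{theorem}

Condition \eqref{hyp} includes the cases of Hua, Dobrowolski and Kowalska just
mentioned. For off-diagonal rank $2$ it lowers the required rank from $8$ to
$7$.

The difficulty lies in the minor arcs. Zhao sorts the matrices of off-diagonal
rank $3$ into four types, each with its own normal form and subcases. Larger
off-diagonal rank calls for a different argument, involving a dyadic dissection
and a double integral over the minor arcs. None of this is needed here. We
split the variables into two blocks, between which the cross term has some rank
$k\ge1$, and obtain for the generating function the bound
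\[
|S(\alpha)|^2\le\Delta(\alpha)^k\,\Phi_1(\alpha)\,\Phi_2(\alpha).
\]
Here $\Delta$ is small on the minor arcs, and $\Phi_\nu$ is a mean square
involving only the $\nu$-th block. If the columns of $A$ belonging to that
block have rank $r_\nu$, then $\int_0^1\Delta^l\Phi_\nu$ is bounded by counting
the zeros of a bilinear form of rank $l+r_\nu-k$, and rank $2$ is enough. We
set one factor $\Delta$ aside for the saving, and share the others between
$\Phi_1$ and $\Phi_2$. When $\rank(A)\ge9$, the two bilinear forms have total
rank at least $\max\{k-1,8-k\}\ge4$, whatever the value of $k$.

The tools are all familiar. If $\Phi_1$ and $\Phi_2$ are estimated trivially,
the inequality above becomes essentially that of Liu and Keil
\cite[Section 2]{Keil}. Fixing the values of linear forms in order to separate
the variables is a device of \cite{Keil} and \cite{Zhao}. The reduction of mean
squares to bilinear equations of rank at least $2$ is taken from
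\cite[Section 5]{Zhao}, and is put in a general form in \cite[Section 3]{Kow}.
Our contribution is to retain $\Phi_1$ and $\Phi_2$ in the bilinear inequality,
and to observe that the relevant rank can then be computed without any
structural information about $A$. The major arcs (Section \ref{sec:major},
which follows the lines of \cite[Section 3]{Zhao}) and diagonal forms (Section
\ref{sec:diag}, which is Hua's argument) are included for completeness. We
quote three classical estimates, each stated where it is used: the
Siegel--Walfisz theorem, the usual bound for $\sum_h\min\{Y,\|h\alpha\|^{-1}\}$,
and, for diagonal forms only, the Vinogradov--Hua bound for a Weyl sum over
primes.

\section{Notation}

We put $e(z)=e^{2\pi iz}$ and $L=\log X$, where $X$ is large, and $\|\theta\|$
is the distance from $\theta$ to $\Z$. Implied constants may depend on $f$, $K$
and the constant $D$ below, but never on $t$. Vectors are columns, $|\bx|$ is
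the maximum norm, $1\le\bx\le X$ is read coordinatewise, and
$\Lambda(\bx)=\prod_j\Lambda(x_j)$. Ranks and kernels are taken over $\Q$. The
generating function is
\[
S(\alpha)=\sum_{1\le\bx\le X}\Lambda(\bx)e\big(\alpha f(\bx)\big).
\]

Let $P=L^D$, where the constant $D>0$ will be chosen in Section
\ref{sec:proof}. The set $\mathfrak M\subset\R/\Z$ of major arcs is the union
of the disjoint intervals
\[
|\alpha-a/q|\le PX^{-2}\qquad\big(1\le a\le q\le P,\ (a,q)=1\big),
\]
and $\mathfrak m$ is its complement. By Dirichlet's theorem, every $\alpha$ is
within $P/(qX^2)$ of a reduced fraction $a/q$ with $q\le X^2/P$. If
$\alpha\in\mathfrak m$, then this fraction satisfies
\begin{equation}\label{dirichlet}
P<q\le X^2/P,\qquad |\alpha-a/q|\le\min\{q^{-2},X^{-2}\}.
\end{equation}

\section{The major arcs}\label{sec:major}

As in \cite{Zhao}, let
\[
C(q,a)=\sum_{\substack{1\le\bh\le q\\ (h_1\cdots h_n,q)=1}}
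e\Big(\frac{af(\bh)}q\Big),\qquad
I(\beta)=\int_{[1,X]^n}e\big(\beta f(\bx)\big)\,d\bx,
\]
and define
\begin{gather}
\mathfrak S(f,t)=\sum_{q=1}^\infty B(q),\qquad
B(q)=\frac1{\phi(q)^n}\sum_{\substack{1\le a\le q\\(a,q)=1}}
C(q,a)e\Big(-\frac{at}q\Big),\label{series}\\
\mathfrak I_{f,t}(X)=\int_{-\infty}^\infty I(\beta)e(-t\beta)\,d\beta.
\label{integral}
\end{gather}

\begin{lemma}\label{lem:local}
If $\rank(A)\ge5$, then $B(q)\ll q^{-4/3}$ and
$I(\beta)\ll X^n(1+X^2|\beta|)^{-2}$.
\end{lemma}

\begin{proof}
M\"obius inversion in each variable writes $C(q,a)$ as a signed sum of
$O_\varepsilon(q^\varepsilon)$ terms $T=\sum_{\bh\in\Gamma}e(af(\bh)/q)$, where
$\Gamma$ is a subgroup of $(\Z/q\Z)^n$. The annihilator $\Gamma^\perp$ of
$\Gamma$ under the dot product has $q^n/|\Gamma|$ elements. Since $(a,q)=1$,
differencing gives
\[
|T|^2\le|\Gamma|\cdot\#\{\bu\bmod q:2A\bu\in\Gamma^\perp\}
\le q^n\,\#\{\bu\bmod q:2A\bu\equiv\mathbf 0\}\ll q^{2n-5},
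\]
where the last step uses the Smith normal form of $2A$. Hence
$B(q)\ll_\varepsilon q^{-3/2+\varepsilon}$.

Differencing in the integral and rescaling give
\[
|I(\beta)|^2\ll X^{2n}\int_{[-1,1]^n}\prod_{i=1}^n
\min\big\{1,|X^2\beta(A\bu)_i|^{-1}\big\}\,d\bu.
\]
For five indices $i$ belonging to independent rows of $A$, bound the minimum by
$|X^2\beta(A\bu)_i|^{-4/5}$. For the other indices, bound it by $1$. The
resulting integral converges, so $|I(\beta)|^2\ll X^{2n}(X^2|\beta|)^{-4}$. As
also $|I(\beta)|\le X^n$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:major}
If $\rank(A)\ge5$, then
\[
\int_{\mathfrak M}S(\alpha)e(-t\alpha)\,d\alpha
=\mathfrak S(f,t)\,\mathfrak I_{f,t}(X)+O(X^{n-2}P^{-1/3}).
\]
\end{lemma}

\begin{proof}
By the Siegel--Walfisz theorem \cite[Corollary 11.19]{MV}, for $q\le P$,
$1\le Y\le X$ and every $h$ we have
\[
\sum_{\substack{x\le Y\\ x\equiv h\ (\mathrm{mod}\ q)}}\Lambda(x)
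=\frac{\mathbf 1_{(h,q)=1}}{\phi(q)}\,(Y-1)+O(XP^{-n-5}).
\]
If $|\beta|\le PX^{-2}$, then $e(\beta f(\bx))$ has total variation $O(P)$ in
each variable on $[1,X]^n$. Divide the vectors $\bx$ into the $q^n$ residue
classes modulo $q$, and apply partial summation to one variable at a time. The
other variables carry total weight $O(X^{n-1})$ at each step, and so
\[
S(a/q+\beta)=\phi(q)^{-n}C(q,a)I(\beta)+O(X^nP^{-4}).
\]
Since $\mathfrak M$ has measure $O(P^3X^{-2})$, the integral in the lemma
equals
\[
\sum_{q\le P}B(q)\int_{|\beta|\le PX^{-2}}I(\beta)e(-t\beta)\,d\beta
+O(X^{n-2}P^{-1}).
\]
By Lemma \ref{lem:local}, completing the sum and the integral costs
$O(X^{n-2}P^{-1/3})$.
\end{proof}

\section{Estimates for bilinear forms}\label{sec:bilinear}

The three lemmas of this section are standard. Let $H$ be an integer with
$X\le H\ll X$. Put $\omega(z)=\max\{0,2-|z|/H\}$ and
\[
\kappa(\theta)=\sum_{z\in\Z}\omega(z)e(z\theta)
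=\frac1H\Big|\sum_{z=1}^{2H}e(z\theta)\Big|^2,\qquad
\Delta(\alpha)=\sum_{|h|\le2H}\kappa(h\alpha).
\]

\begin{lemma}\label{lem:delta}
For $\alpha\in\mathfrak m$ we have $0\le\Delta(\alpha)\ll X^2LP^{-1}$.
\end{lemma}

\begin{proof}
If $Y\ge1$, $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\cite[Lemma 2.2]{Vaughan} gives
\[
\sum_{|h|\le Y}\min\{Y,\|h\alpha\|^{-1}\}\ll(Y^2/q+Y+q)\log(2Yq).
\]
As $0\le\kappa(\theta)\ll\min\{H,\|\theta\|^{-1}\}$, it suffices to take $Y=2H$
and use \eqref{dirichlet}.
\end{proof}

The next lemma is a simple case of the double large sieve (compare \cite{BI}).

\begin{lemma}\label{lem:sieve}
Let $F,G:\Z^k\to\mathbb C$ be supported on $[-H,H]^k$. Then for all real
$\alpha$,
\[
\Big|\sum_{\bu,\bv}F(\bu)G(\bv)e(\alpha\bu^T\bv)\Big|^2
\le\Delta(\alpha)^k\sum_{\bu}|F(\bu)|^2\sum_{\bv}|G(\bv)|^2.
\]
\end{lemma}

\begin{proof}
We have $\omega\ge1$ on $[-H,H]$. By Cauchy's inequality, the left side is
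therefore at most $\sum_{\bv}|G(\bv)|^2$ times
\[
\sum_{\bv\in\Z^k}\prod_{j=1}^k\omega(v_j)\,
\Big|\sum_{\bu}F(\bu)e(\alpha\bu^T\bv)\Big|^2
=\sum_{|\bu|,|\bu'|\le H}F(\bu)\overline{F(\bu')}
\prod_{j=1}^k\kappa\big((u_j-u_j')\alpha\big).
\]
Since $\kappa$ is even and nonnegative, and
$2|F(\bu)F(\bu')|\le|F(\bu)|^2+|F(\bu')|^2$, this is at most
$\Delta(\alpha)^k\sum_{\bu}|F(\bu)|^2$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $M$ be an integral $a\times b$ matrix of rank at least $2$, and let
$Y\ge2$. The equation $\bx^TM\by=0$ has $O_M(Y^{a+b-2}\log Y)$ integer
solutions with $|\bx|,|\by|\le Y$.
\end{lemma}

\begin{proof}
We may assume that the first two rows of $M$ are independent. Let
$\bw=(w_1,w_2)^T$ consist of the first two entries of $M\by$. Then
$|\bw|\ll Y$, and each $\bw$ arises from $O(Y^{b-2})$ vectors $\by$. Once $\by$
and $x_3,\ldots,x_a$ are fixed, the equation prescribes the value of
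$w_1x_1+w_2x_2$. This leaves $O(Y^2)$ choices for $(x_1,x_2)$ if
$\bw=\mathbf 0$, and $O(Yd/|\bw|)$ choices otherwise, where $d=\gcd(w_1,w_2)$.
Writing $\bw=d\bw'$, we find that the number of solutions is
\[
\ll Y^{a+b-4}\Big(Y^2+\sum_{d\ll Y}\ \sum_{0<|\bw'|\ll Y/d}\frac Y{|\bw'|}\Big)
\ll Y^{a+b-2}\log Y.\qedhere
\]
\end{proof}

\section{Non-diagonal quadratic forms}\label{sec:nondiag}

\begin{proposition}\label{prop:nondiag}
If $A$ satisfies \eqref{hyp} and is not diagonal, then
\[
\int_{\mathfrak m}|S(\alpha)|\,d\alpha\ll X^{n-2}L^{n+2}P^{-1/2}.
\]
\end{proposition}

Let $r=\rank(A)$. Choose $r$ independent columns of $A$, and an entry
$a_{i,j}\ne0$ with $i\ne j$. Divide $\{1,\ldots,n\}$ into two sets, one
containing $i$ and the other $j$, so that the first contains the indices of
$\lceil r/2\rceil$ of the chosen columns and the second those of the remaining
$\lfloor r/2\rfloor$. After a permutation of the variables,
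\[
A=\begin{pmatrix}A_1&R\\R^T&A_2\end{pmatrix},\qquad
1\le k:=\rank(R)\le\rankoff(A),
\]
where $A_\nu$ is square of order $n_\nu$, and
\begin{equation}\label{ranks}
r_1:=\rank\begin{pmatrix}A_1\\R^T\end{pmatrix}\ge\lceil r/2\rceil,\qquad
r_2:=\rank\begin{pmatrix}R\\A_2\end{pmatrix}\ge\lfloor r/2\rfloor.
\end{equation}

Write $2R=U_1^TU_2$ with integral $k\times n_\nu$ matrices $U_\nu$, by taking
for the rows of $U_2$ a basis of the lattice spanned by the rows of $2R$. Both
$U_\nu$ have rank $k$, so $\ker U_1=\ker R^T$ and $\ker U_2=\ker R$. By the
definition of $r_\nu$, it follows that
\begin{equation}\label{kernel}
\dim(\ker A_\nu\cap\ker U_\nu)=n_\nu-r_\nu\qquad(\nu=1,2).
\end{equation}
For $\bu\in\Z^k$ define
\[
F_\nu(\alpha,\bu)=\sum_{\substack{1\le\bx\le X\\ U_\nu\bx=\bu}}
\Lambda(\bx)e(\alpha\bx^TA_\nu\bx),\qquad
\Phi_\nu(\alpha)=\sum_{\bu}|F_\nu(\alpha,\bu)|^2,
\]
where $\bx\in\Z^{n_\nu}$. Choose the integer $H\ll X$ of Section
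\ref{sec:bilinear} so that both $F_\nu(\alpha,\bu)$ vanish for $|\bu|>H$. Since
\[
f(\bx,\by)=\bx^TA_1\bx+(U_1\bx)^T(U_2\by)+\by^TA_2\by,
\]
we have
$S(\alpha)=\sum_{\bu,\bv}F_1(\alpha,\bu)F_2(\alpha,\bv)e(\alpha\bu^T\bv)$.
Lemma \ref{lem:sieve} now gives
\begin{equation}\label{key}
|S(\alpha)|^2\le\Delta(\alpha)^k\,\Phi_1(\alpha)\,\Phi_2(\alpha).
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\nu\in\{1,2\}$, and let $l\ge0$ be a fixed integer with $l+r_\nu-k\ge2$.
Then
\[
\int_0^1\Delta(\alpha)^l\,\Phi_\nu(\alpha)\,d\alpha
\ll X^{2n_\nu+2l-k-2}L^{2n_\nu+1}.
\]
\end{lemma}

\begin{proof}
By orthogonality, the integral is at most $2^lL^{2n_\nu}$ times the number of
solutions of
\[
(\bx+\bx')^TA_\nu(\bx-\bx')+\bz^T\bh=0,\qquad U_\nu(\bx-\bx')=\mathbf 0,
\]
with $\bx,\bx'\in\Z^{n_\nu}$ and $\bz,\bh\in\Z^l$, all of size $O(X)$. Let $W$
be a matrix whose $n_\nu-k$ columns form a basis of the lattice
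$\Z^{n_\nu}\cap\ker U_\nu$. Then $\bx-\bx'=W\by$ with $\by\in\Z^{n_\nu-k}$ and
$|\by|\ll X$. The vectors $\bs=\bx+\bx'$ and $\by$ determine $\bx$ and $\bx'$,
and satisfy
\[
\bs^T(A_\nu W)\by+\bz^T\bh=0.
\]
By \eqref{kernel},
\[
\rank(A_\nu W)=(n_\nu-k)-(n_\nu-r_\nu)=r_\nu-k.
\]
We are thus counting zeros of a bilinear form in $(\bs,\bz)$ and $(\by,\bh)$ of
rank $r_\nu-k+l\ge2$. It has $2n_\nu+2l-k$ variables in all, and Lemma
\ref{lem:count} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondiag}]
Put $l_1=\lfloor(k-1)/2\rfloor$ and $l_2=\lceil(k-1)/2\rceil$, so that
$l_1+l_2=k-1$. We check that $l_\nu+r_\nu\ge k+2$ for $\nu=1,2$. If $k\ge5$,
this holds because $l_\nu\ge2$ and $r_\nu\ge k$. If $k\le4$, then $r\ge k+5$ by
\eqref{hyp}. Hence $r_1\ge l_2+3$ and $r_2\ge l_1+3$ by \eqref{ranks}, and the
inequality holds again.

By \eqref{key}, Cauchy's inequality, and Lemmas \ref{lem:delta} and
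\ref{lem:mean},
\begin{align*}
\Big(\int_{\mathfrak m}|S(\alpha)|\,d\alpha\Big)^2
&\le\sup_{\alpha\in\mathfrak m}\Delta(\alpha)\,
\prod_{\nu=1}^2\int_0^1\Delta(\alpha)^{l_\nu}\Phi_\nu(\alpha)\,d\alpha\\
&\ll X^2LP^{-1}\cdot X^{2n+2(k-1)-2k-4}L^{2n+2}
=X^{2n-4}L^{2n+3}P^{-1}.\qedhere
\end{align*}
\end{proof}

\section{Diagonal quadratic forms}\label{sec:diag}

\begin{proposition}\label{prop:diag}
If $A$ is diagonal of rank at least $5$, and $D$ is large enough in terms of
$K$, then
\[
\int_{\mathfrak m}|S(\alpha)|\,d\alpha\ll X^{n-2}L^{-K}.
\]
\end{proposition}

We use the following case of the Vinogradov--Hua estimate
\cite[Theorem 10]{Hua65}. For every $\sigma_0>0$ there is a $\sigma>0$ such
that
\begin{equation}\label{VH}
\sum_{p\le Y}e(bp^2/s)\ll Y(\log Y)^{-\sigma_0}
\end{equation}
whenever $(b,s)=1$ and $(\log Y)^\sigma<s\le Y^2(\log Y)^{-\sigma}$. The sum
runs over primes.

\begin{proof}[Proof of Proposition \ref{prop:diag}]
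We may write $f(\bx)=\sum_jd_jx_j^2$ with $d_1\cdots d_5\ne0$. Then
$S(\alpha)=\prod_jg(d_j\alpha)$, where
$g(\alpha)=\sum_{x\le X}\Lambda(x)e(\alpha x^2)\ll X$. By orthogonality, and
Lemma \ref{lem:count} applied to
$(x_1+y_1)(x_1-y_1)+(x_2+y_2)(x_2-y_2)=0$,
\[
\int_0^1|g(d_j\alpha)|^4\,d\alpha\ll X^2L^5\qquad(1\le j\le4).
\]

Take $\sigma_0=K+6$ and $D\ge\sigma+2\sigma_0$. For $\alpha\in\mathfrak m$,
\eqref{dirichlet} gives $d_5\alpha=b/s+O(X^{-2})$ with $(b,s)=1$ and
$P/|d_5|<s\le X^2/P$. The sum in \eqref{VH} is then $O(XL^{-\sigma_0})$ for all
$Y\le X$: this is trivial if $Y\le XL^{-\sigma_0}$, and otherwise \eqref{VH}
applies. Higher prime powers contribute $O(X^{1/2}L)$ to $g$, so partial
summation yields $g(d_5\alpha)\ll XL^{-K-5}$. By H\"older's inequality,
\[
\int_{\mathfrak m}|S(\alpha)|\,d\alpha
\ll X^{n-5}\cdot XL^{-K-5}\cdot X^2L^5=X^{n-2}L^{-K}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

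Condition \eqref{hyp} implies that $\rank(A)\ge5$. Choose $D\ge3K+2n+4$, and
large enough for Proposition \ref{prop:diag}. We have
\[
N_{f,t}(X)=\int_{\mathfrak M}S(\alpha)e(-t\alpha)\,d\alpha
+\int_{\mathfrak m}S(\alpha)e(-t\alpha)\,d\alpha.
\]
By Lemma \ref{lem:major}, the first integral is
$\mathfrak S(f,t)\mathfrak I_{f,t}(X)+O(X^{n-2}L^{-K})$. The second is
$O(X^{n-2}L^{-K})$, by Proposition \ref{prop:diag} if $A$ is diagonal and by
Proposition \ref{prop:nondiag} if it is not. All these bounds are uniform in
$t$, and \eqref{asymp} follows.\qed

\end{document}
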